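\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\del{\partial}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\op{\mathcal}
\newcommand\ul{\underline}
\newcommand\K{\mathcal K}
\newcommand\Links{\mathfrak L}
\newcommand\hK{\widehat{\mathcal K}}
\newcommand\hF{\widehat{\mathcal F}}
\newcommand\bimod{\mathsf{Bimod}_{\mathcal A}}
\newcommand\map{\operatorname{Map}}
\newcommand\maph{\operatorname{Map}^{\mathrm h}}
\newcommand\Emb{\operatorname{Emb}}
\newcommand\Imm{\operatorname{Imm}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\ev{\operatorname{ev}}
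\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{A short proof of the delooping theorem for string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the Dwyer--Hess delooping of the space of $m$-component string links in $I^n$, for all $n\geq 4$ and $m\geq 1$, correcting along the way the bimodule structure and the basepoint that occur in its statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article offers a short route to an operadic delooping of the following space.

\begin{defn}
Write $I=[0,1]$ and $I^{+m}=I\times\{1,\dots,m\}$, and choose a neat embedding $e\colon I^{+m}\to I^n$. The \emph{space of string links} $\Links_{m,n}$ is the homotopy fiber over $e$ of
$$\Emb_\del(I^{+m},I^n)\longrightarrow \Imm_\del(I^{+m},I^n),$$
where embeddings and immersions are required to coincide with $e$ near the boundary and to send interior points to interior points.
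\end{defn}

In \cite{dh:links}, Dwyer and Hess describe $\Links_{m,n}$ as the loops on a derived space of bimodule maps over the associative operad $\op A$. Their argument passes to the cosimplicial model of Munson and Voli\'c \cite{munson-volic}, then along a zigzag patterned on Sinha's \cite{sinha} to a second cosimplicial space, and finally invokes the general delooping theorem of \cite{dh:knots}. That theorem was also proved by Turchin \cite{turchin}, using cellular resolutions that are infinite dimensional in each arity, and by Batanin and De Leger \cite{batanin-deleger}, using cofinality for polynomial monads. Its analogue for little cubes is due to Ducoulombier and Turchin \cite{ducoulombier-turchin}; see also \cite{deleger}. By extending their method to multivariable bimodules, Ducoulombier obtained a different delooping of spaces of string links \cite{ducoulombier}.

The proof given here uses none of these theorems and no cosimplicial model. We evaluate a link on configurations of points in the line, and we deloop the target of the evaluation map by collapsing a row of $k+1$ cubes in each arity $k$. Apart from standard homotopy theory and differential topology, we need only the Goodwillie--Klein disjunction theorem, Smale's theorem on immersed arcs, and the homotopy type of the spaces of the Kontsevich operad $\K_n$. All three also underlie \cite{dh:links}.

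\begin{defn}[\cite{dh:divpower,dh:links}]
The \emph{$m^{\text{th}}$ divided power} of $\K_n$ is the sequence of spaces $\gamma_m\K_n(k)=\K_n(km)$.
\end{defn}

An element of $\gamma_m\K_n(k)$ is a limit of configurations in $\R^n$ made up of $k$ blocks of $m$ points. The operad $\op A$ acts on the right by forgetting and doubling blocks, and on the left by stacking configurations. Configurations in the line up to translation compactify to a resolution $\op W$ of the bimodule $\op A$. Repeating a configuration on $m$ parallel lines gives a derived bimodule map
$$\op A\xleftarrow{\ \simeq\ }\op W\xrightarrow{\ \vp_m\ }\gamma_m\K_n.$$
If we do not divide by translations, we get instead a sequence $\op V$ on which $\op W$ acts from both sides. For a bimodule map $f\colon\op W\to\op X$, let $T(\op X,f)$ be the space of maps $\op V\to\op X$ that respect this structure (Definition \ref{defn:T}). Our first step is to identify $\Links_{m,n}$ with a space of this kind.

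\begin{thm}\label{thm:model}
Let $n\geq 4$ and $m\geq 1$. The bimodule $\gamma_m\K_n$ has a Reedy fibrant replacement $\hK$ such that $\hK(0)$ is a point and
$$\Links_{m,n}\simeq T(\hK,\vp_m).$$
\end{thm}

We then exhibit $T(\hK,\vp_m)$ as the fiber of a fibration with weakly contractible total space, which yields \cite[Theorem 1.7]{dh:links}.

\begin{thm}\label{thm:main}
If $n\geq 4$ and $m\geq 1$, then
$$\Links_{m,n}\simeq\Omega\maph_{\bimod}(\op A,\gamma_m\K_n)_{\vp_m}.$$
\end{thm}

\begin{rmk}\label{rmk:repair}
For $m=1$, our bimodule structure and basepoint are those of \cite{dh:links}. For $m\geq2$, the definitions printed there need two repairs before the theorem makes sense.

First, the formulas of \cite[Proposition 3.2]{dh:links} replace every direction between points on different strands by the basepoint of $S^{n-1}$, even when the operation that acts is the unit of $\op A$. Thus the unit acts on $\gamma_2\K_n(1)=S^{n-1}$ by a constant map, and the formulas do not define a bimodule. Ours agree with them on each strand, but retain the directions between strands.

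Second, $\vp_m$ is described in \cite{dh:links} as the strict map picking out the basepoint in each arity. However, no strict map $\op A\to\gamma_m\K_n$ exists for \emph{any} bimodule structure in which the nullary operation forgets blocks (Proposition \ref{prop:nostrict}), so $\vp_m$ has to be a derived map. This introduces no ambiguity. The derived mapping space is path connected (Proposition \ref{prop:connected}), and Theorem \ref{thm:main} therefore holds at every basepoint.
\end{rmk}

\begin{rmk}
Several of our tools are borrowed. Without its forgetting maps, $\op W$ is Turchin's cubical resolution \cite{turchin}; for the coordinates we use on it, compare \cite{lurie-tanaka}. Handling forgetting maps by a Reedy model structure follows Ducoulombier, Fresse and Turchin \cite{dft,ducoulombier-turchin}. The comparison of evaluation maps with punctured knots goes back to Goodwillie and Sinha \cite{sinha:topology}, and doubling along tangent vectors appears in \cite{sinha:topology,salvatore}. The idea of treating a two-sided module as a homotopy between two monoid maps comes from \cite{dh:knots}. What we add is the object $\op V$ as a common source for both halves of the argument, together with the deformation in Lemma \ref{lem:local} and the collapse in Theorem \ref{thm:path}. These take the place of the cosimplicial comparisons and of the general delooping theorem, respectively.
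\end{rmk}

\subsection{Structure of this article}
Section \ref{sec:bimodules} introduces the bimodules we need and explains how to build maps out of $\op W$ and $\op V$ one arity at a time. Theorem \ref{thm:model} is proved in section \ref{sec:model}, and Theorem \ref{thm:main} in section \ref{sec:fiber}. Section \ref{sec:basepoint}, on which these proofs do not depend, justifies the claims about basepoints in Remark \ref{rmk:repair}.

\subsection{Notation and conventions}
\begin{enumerate}
\item Spaces are compactly generated, fibrations of spaces are Serre fibrations, and $\simeq$ means weak equivalence. A cube of spaces is \emph{$c$-cartesian} if the map from its initial vertex to the homotopy limit of the remaining vertices is $c$-connected.
\item Put $\ul k=\{1,\dots,k\}$. A \emph{bimodule} is a bimodule over the nonsymmetric operad $\op A$, which is a point in every arity $k\geq0$. Explicitly, it consists of spaces $\op X(k)$, functorial maps $\theta^*\colon\op X(k)\to\op X(l)$ for the nondecreasing maps $\theta\colon\ul l\to\ul k$, and an associative product $\op X(k)\times\op X(l)\to\op X(k+l)$ with unit $1\in\op X(0)$, such that
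$$(\theta\sqcup\eta)^*(xy)=(\theta^*x)(\eta^*y).$$
It is \emph{reduced} if $\op X(0)=\{1\}$.
\item Weak equivalences of bimodules are defined aritywise. The derived mapping space $\maph$ depends only on the weak equivalences, and may be computed in any model structure that has them \cite{dwyer-kan}.
\item Put $u=(0,\dots,0,1)\in\R^n$ and $\nu(x)=x/\|x\|$. Fix distinct points $c_1,\dots,c_m$ in $(0,1)^{n-1}\times\{0\}$. For $n\geq4$, general position and isotopy extension show that any two choices of $e$ differ by a diffeomorphism of the cube with its corners rounded. We may therefore take $e(t,r)=c_r+tu$.
\end{enumerate}

\section{Bimodules of configurations}\label{sec:bimodules}

We first describe the relevant configurations in $\R^n$ and in the line, and then the homotopy theory of maps between them.

\subsection{Divided powers of the Kontsevich operad}
The space $\K_n(k)$ is the closure of the image of the ordered configuration space $\Conf(k,\R^n)$ under $x\mapsto\big(\nu(x_j-x_i)\big)_{i\neq j}$. By \cite[Theorem 4.2]{sinha}, the map
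\begin{equation}\label{eqn:conf}
\Conf(k,\R^n)\longrightarrow\K_n(k)
\end{equation}
is a homotopy equivalence.

Label $km$ points by the pairs $(a,r)\in\ul k\times\ul m$, where $a$ is the \emph{block} and $r$ the \emph{strand}. To give each point a unit tangent vector, set
$$\op D(k)=(S^{n-1})^{km},\qquad \op F(k)=\K_n(km)\times\op D(k).$$
We write $y\in\op F(k)$ as an array $(y^{rs}_{ab})$, with $1\leq a\leq b\leq k$ and $r,s\in\ul m$. The entry $y^{rr}_{aa}$ is the tangent vector at $(a,r)$, and any other entry $y^{rs}_{ab}$ is the direction from $(a,r)$ to $(b,s)$. For $y\in\op F(k)$ and $z\in\op F(l)$, define
\begin{equation}\label{eqn:structure}
(\theta^*y)^{rs}_{ab}=y^{rs}_{\theta(a)\theta(b)},\qquad
(yz)^{rs}_{ab}=\begin{cases}y^{rs}_{ab}& b\leq k,\\ u& a\leq k<b,\\ z^{rs}_{a-k,\,b-k}& k<a.\end{cases}
\end{equation}

These arrays lie in $\op F$. By continuity, it suffices to check this when $y$ and $z$ come from configurations $x$ and $x'$. The directions in $\theta^*y$ are then the limits of those between the points $x_{\theta(a),r}+a\ve\,y^{rr}_{\theta(a)\theta(a)}$ as $\ve\to0^+$. The directions in $yz$ are the limits of those in $(x,x'+\mu u)$ as $\mu\to\infty$.

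The bimodule axioms can be read off from \eqref{eqn:structure}. The same formulas make $\op D$ a bimodule and the projection $\tau\colon\op F\to\op D$ a bimodule map.

\begin{defn}
We give $\gamma_m\K_n$ the bimodule structure that it has as the fiber of $\tau$ on which all tangent vectors equal $u$.
\end{defn}

\subsection{Configurations in the line}
Let $\op W(k)$ be the space of arrays $(d_{ab})_{1\leq a\leq b\leq k}$ in $[0,\infty]$ such that $d_{aa}=0$ and $d_{ac}=d_{ab}+d_{bc}$. The formulas \eqref{eqn:structure}, without superscripts and with $\infty$ in place of $u$, make $\op W$ a reduced bimodule. For $k\geq1$, the gaps $d_{a,a+1}$ identify $\op W(k)$ with the cube $[0,\infty]^{k-1}$, whose boundary we denote $\del\op W(k)$. In particular, $\op W\to\op A$ is a weak equivalence.

\begin{defn}
The bimodule map $\vp_m\colon\op W\to\gamma_m\K_n$ is given by
$$\vp_m(d)^{rs}_{ab}=\begin{cases}\nu(c_s-c_r+d_{ab}u)& r\neq s\text{ and }d_{ab}<\infty,\\ u&\text{otherwise.}\end{cases}$$
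\end{defn}

This formula is continuous. It takes values in $\gamma_m\K_n$ because, off $\del\op W(k)$, it records the directions between the points $c_r+d_{1a}u$. Note that $\vp_1$ factors through the usual map $\op A\to\K_n$.

Next, let $\op V(k)\subset[-\infty,\infty]^k\times\op W(k)$ be the closure of
$$\big\{(t,d)\mid -\infty<t_1\leq\dots\leq t_k<\infty,\ d_{ab}=t_b-t_a\big\}.$$
Thus points may escape to $\pm\infty$, but their mutual distances are remembered. Let $\del\op V(k)$ be the subspace where two points coincide or some point is infinite, and let $o\in\op V(0)$ be the empty configuration.

The maps $\theta^*$ act on $\op V$ by reindexing. For $w,w'\in\op W$ and $v\in\op V$, define $wvw'\in\op V$ by multiplying the distance arrays in $\op W$, placing the points of $w$ at $-\infty$ and those of $w'$ at $+\infty$. This gives commuting left and right actions of $\op W$, compatible with the $\theta^*$.

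By merging points at distance $0$ and then cutting at the infinite gaps, we write each element of $\op W$, respectively of $\op V$, uniquely in the \emph{normal form}
\begin{equation}\label{eqn:normal}
\sigma^*(w_1\cdots w_p),\qquad\text{respectively}\qquad\sigma^*(w_1\cdots w_p\,v\,w'_1\cdots w'_q).
\end{equation}
Here $\sigma$ is surjective, $p,q\geq0$, the $w_i$ and $w'_i$ have positive arity, and no factor lies in $\del\op W$ or $\del\op V$.

\begin{defn}\label{defn:T}
Let $f,g\colon\op W\to\op X$ be bimodule maps. A map of sequences $h\colon\op V\to\op X$ is \emph{$(f,g)$-linear} if it commutes with all $\theta^*$ and
$$h(wvw')=f(w)\,h(v)\,g(w').$$
The space of $(f,f)$-linear maps is denoted $T(\op X,f)$.
\end{defn}

\subsection{Derived mapping spaces}
The \emph{matching space} of a bimodule $\op X$ is the limit
$$M_k\op X=\lim_{R\subsetneq\ul k}\op X(|R|)$$
along the forgetting maps. A bimodule map $\op X\to\op Z$ is a \emph{Reedy fibration} if
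\begin{equation}\label{eqn:matching}
\op X(k)\longrightarrow M_k\op X\times_{M_k\op Z}\op Z(k)
\end{equation}
is a fibration for all $k\geq0$. The following routine result is a nonsymmetric version of one in \cite{dft}.

\begin{prop}\label{prop:reedy}
The weak equivalences and Reedy fibrations are part of a model structure on $\bimod$. A map of reduced bimodules factors, through a reduced bimodule, as a weak equivalence followed by a Reedy fibration.
\end{prop}

\begin{proof}
Forgetting the product leaves a diagram on the Reedy category of finite ordinals. Let $\Delta_k(l)$ be the set of nondecreasing maps $\ul l\to\ul k$, and $\del\Delta_k(l)$ the subset of nonsurjective ones. The Reedy model structure on diagrams \cite[Chapter 15]{hirschhorn} is generated by the maps
$$(\Delta_k\times P)\cup(\del\Delta_k\times Q)\longrightarrow\Delta_k\times Q,$$
where $(Q,P)$ is $(D^j,S^{j-1})$ for the cofibrations and $(D^j\times I,D^j\times0)$ for the acyclic cofibrations.

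Attach such a generator freely to a bimodule $\op X$, and filter the result by the number of new letters in a word, as in \cite[proof of Lemma 6.2]{schwede-shipley}. In each arity, a step of this filtration attaches spaces
$$\op X(l_0)\times Q\times\op X(l_1)\times\dots\times Q\times\op X(l_p)$$
along the subspaces where some $Q$-coordinate lies in $P$. Each step is therefore a closed Hurewicz cofibration, and in the acyclic case the inclusion of a strong deformation retract. Since filtered colimits of bimodules are formed aritywise, this verifies the smallness and acyclicity hypotheses of Kan's transfer theorem \cite[Theorem 11.3.2]{hirschhorn}.

For the last assertion, run the small object argument with the acyclic generators for $k\geq1$ only. These do not change arity $0$.
\end{proof}

If $\op X$ is fibrant, the aritywise spaces of maps from the topological simplices to $\op X$ form a simplicial resolution of $\op X$. Hence the ordinary space of bimodule maps from a cofibrant object to $\op X$ computes $\maph$ \cite{dwyer-kan}.

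We use two standard facts about fibrations repeatedly.
\begin{itemize}
\item[(F1)] If $(Q,P)$ is a CW pair and $Y\to Z$ is a fibration, then
$$\map(Q,Y)\to\map(P,Y)\times_{\map(P,Z)}\map(Q,Z)$$
is a fibration. It is acyclic if $P\to Q$ or $Y\to Z$ is a weak equivalence.
\item[(F2)] Given a map of towers with $E_{-1}=B_{-1}=*$, if every $E_k\to E_{k-1}\times_{B_{k-1}}B_k$ is a fibration, then so are all $E_k\to B_k$ and the map of limits.
\end{itemize}

A \emph{$k$-truncated} map is one that is defined in arities $\leq k$ and respects the operations that stay within those arities.

\begin{lem}\label{lem:extend}
Let $\op X$ be a bimodule and $k\geq1$. A $(k-1)$-truncated bimodule map $\op W\to\op X$ continuously determines a commutative square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{P\ar[r]\ar[d]&\op X(k)\ar[d]\\ Q\ar[r]\ar@{-->}[ur]&M_k\op X}}
\end{equation}
with $(Q,P)=(\op W(k),\del\op W(k))$, whose diagonal fillers are exactly its extensions to arity $k$. If $f$ and $g$ are given through arity $k$, the same holds for a $(k-1)$-truncated $(f,g)$-linear map $\op V\to\op X$, with $(Q,P)=(\op V(k),\del\op V(k))$.
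\end{lem}

\begin{proof}
The bottom arrow records the values on proper subconfigurations. The top arrow applies the given maps to the factors of the normal form \eqref{eqn:normal}.

The space $P$ is covered by the images of finitely many doubling and product maps, all of which are closed embeddings. On each image, uniqueness of normal forms shows that the top arrow is the corresponding operation of $\op X$ applied to values already given. Hence the top arrow is continuous, jointly with the data. Forgetting a point of a doubled configuration or of a product yields a relation in lower arity, which the given maps respect, so the square commutes.

Commutativity of the upper triangle says that the filler respects products and surjections, and that of the lower triangle says that it respects injections. Every nondecreasing map is a surjection followed by an injection, so there are no further conditions.
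\end{proof}

\begin{cor}\label{cor:cofibrant}
\leavevmode
\begin{enumerate}
\item If $\op X$ is Reedy fibrant, then $\maph_{\bimod}(\op A,\op X)\simeq\map_{\bimod}(\op W,\op X)$.
\item A Reedy fibration $\pi\colon\op X\to\op Z$ induces a fibration $T(\op X,f)\to T(\op Z,\pi f)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:extend}, lifting a map through $\pi$ amounts, arity by arity, to lifting $P\to Q$ against \eqref{eqn:matching}. This gives (2), by (F1) and (F2). If $\pi$ is also a weak equivalence, then the maps \eqref{eqn:matching} are acyclic fibrations \cite[Theorem 15.3.15]{hirschhorn} and the lifts exist. Thus $\op W$ is a cofibrant replacement of $\op A$, which gives (1).
\end{proof}

\section{The evaluation model for $\Links_{m,n}$}\label{sec:model}

We now prove Theorem \ref{thm:model}, treating embeddings first and passing to the fiber over immersions at the end. Using Proposition \ref{prop:reedy}, factor $\tau$ as
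$$\op F\xrightarrow{\ \simeq\ }\hF\xrightarrow{\ \hat\tau\ }\op D,$$
with $\hF$ reduced and $\hat\tau$ a Reedy fibration. Since $\op D(k)\cong M_k\op D$ for $k\neq1$ and $M_1\op D$ is a point, $\op D$ is Reedy fibrant, and hence so is $\hF$. We keep the name $\vp_m$ for the composite of $\vp_m$ with any of these maps.

\subsection{Punctured links}
Fix $k\geq1$ and open intervals $J_0,\dots,J_k$ with disjoint closures in $(0,1)$. For $R\subseteq\{0,\dots,k\}$, put $J_R=\bigcup_{i\in R}J_i$ and
$$\Emb_R=\Emb_\del\big((I\smallsetminus J_R)\times\ul m,\,I^n\big),$$
where only the ends at $0$ and $1$ lie on the boundary and are held fixed. The geometric input is the following case of \cite[Theorem C]{goodwillie-klein}, obtained by removing from $I^{+m}$ the $k+1$ submanifolds $J_i\times\ul m$, each of handle dimension $1$.

\begin{thm}[Goodwillie--Klein]\label{thm:gk}
For $n\geq4$, the cube $R\mapsto\Emb_R$ is $c$-cartesian, where $c=3-n+(k+1)(n-3)=k(n-3)$.
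\end{thm}

Let $\op V_R\subseteq\op V$ consist of the configurations with no point in $J_R$. Any union $\op U$ of the $\op V_R$ is stable under the $\theta^*$ and under both actions of $\op W$. We write $T_j(\op U)$ for the space of $j$-truncated $(\vp_m,\vp_m)$-linear maps $\op U\to\hF$.

Extend $\ell=(\ell_1,\dots,\ell_m)\in\Emb_R$ by $\ell_r(t)=c_r+tu$ for $t\notin I$. On finite configurations in $\op V_R$, define
$$\ev(\ell)(t,d)^{rs}_{ab}=\begin{cases}\nu\big(\ell'_r(t_a)\big)& r=s\text{ and }t_a=t_b,\\ \nu\big(\ell_s(t_b)-\ell_r(t_a)\big)&\text{otherwise.}\end{cases}$$

\begin{lem}
This formula extends to a $(\vp_m,\vp_m)$-linear map $\op V_R\to\op F$, depending continuously on $\ell$. It therefore defines a map of cubes $\ev\colon\Emb_R\to T_k(\op V_R)$.
\end{lem}

\begin{proof}
Write $\ell_r(t)=tu+\ve_r(t)$. Since $\ve_r=c_r$ outside $I$, both $\ve_r$ and $\ell'_r$ extend continuously to $\pm\infty$. In
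$$\ell_s(t_b)-\ell_r(t_a)=d_{ab}u+\ve_s(t_b)-\ve_r(t_a),$$
the right side is thus defined and continuous wherever $d_{ab}<\infty$, and its direction tends to $u$ as $d_{ab}\to\infty$. It vanishes only when $r=s$ and $d_{ab}=0$. Near that locus, the entry of $\ev(\ell)$ is the direction of the nonzero vector $\int_0^1\ell'_r(t_a+\lambda d_{ab})\,d\lambda$. All these expressions are jointly continuous in $\ell$ and $(t,d)$.

The extension takes values in $\op F$, because finite configurations of distinct points are dense in $\op V_R$. It clearly commutes with reindexing. It is $(\vp_m,\vp_m)$-linear because its entries equal $u$ when $d_{ab}=\infty$ and agree with those of $\vp_m(d)$ when $t_a=t_b=\pm\infty$.
\end{proof}

\begin{lem}\label{lem:local}
If $R\neq\emptyset$, then $\ev\colon\Emb_R\to T_k(\op V_R)$ is a weak equivalence.
\end{lem}

\begin{proof}
The space $[-\infty,\infty]\smallsetminus J_R$ consists of two ends and $j=|R|-1\leq k$ bounded intervals. Choose a point $z_i$ in the $i^{\text{th}}$ bounded interval, and let $z=(z_1,\dots,z_j)\in\op V_R(j)$. We show that evaluation at $z$ identifies both spaces with $\hF(j)$.

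At time $\lambda\in[0,1]$, move each point $t$ of the $i^{\text{th}}$ bounded interval to $(1-\lambda)t+\lambda z_i$, and translate the points in each end outward by $\lambda/(1-\lambda)\in[0,\infty]$. Distances within an end are left unchanged. Every other distance is the difference of the new positions, which is never of the form $\infty-\infty$. This homotopy is continuous and commutes with the $\theta^*$ and with both actions of $\op W$. It is a deformation retraction of $\op V_R$ onto the elements
$$w\,(\theta^*z)\,w',$$
and such an element determines $w$, $\theta$ and $w'$. A $k$-truncated linear map on this retract is thus the same as a choice of its value at $z$. It follows that $T_k(\op V_R)\to\hF(j)$, $h\mapsto h(z)$, is a homotopy equivalence.

The composite of this map with $\ev$ is
$$\Emb_R\longrightarrow\Conf(jm,\R^n)\times(S^{n-1})^{jm}\longrightarrow\op F(j)\longrightarrow\hF(j),$$
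where the first arrow records positions and unit tangents at the $(z_i,r)$. The last two arrows are weak equivalences, by \eqref{eqn:conf} and by construction. For the first, restrict an embedding to the $2m$ arcs that meet the boundary. This is a fibration, and shrinking these arcs shows that its base is weakly contractible. The fiber over the straight arcs is the space of embeddings of $jm$ arcs in an open subset $N\subset\R^n$ diffeomorphic to $\R^n$. Shrinking each arc to its marked point identifies this fiber with $\Conf(jm,N)\times(S^{n-1})^{jm}$, as required.
\end{proof}

\begin{lem}\label{lem:descent}
The map $T_k(\op V)\to\holim_{R\neq\emptyset}T_k(\op V_R)$ is a weak equivalence.
\end{lem}

\begin{proof}
Let $\op U\subseteq\op U'$ be unions of some of the $\op V_R$. Lemma \ref{lem:extend} applies to them, since each contains the middle factor of the normal form of any of its elements. The pairs
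$$\big(\op U'(j),\ \op U(j)\cup(\op U'(j)\cap\del\op V(j))\big)$$
are compact and semialgebraic in the coordinates $x/(1+|x|)$, and hence triangulable. By (F1) and (F2), restriction $T_k(\op U')\to T_k(\op U)$ is a fibration. In particular, for every $R$,
$$T_k(\op V_R)\longrightarrow\lim_{R'\supsetneq R}T_k(\op V_{R'})=T_k\Big(\bigcup_{R'\supsetneq R}\op V_{R'}\Big)$$
is a fibration. The limit over $R\neq\emptyset$ is therefore a homotopy limit. This limit is $T_k(\op V)$, because a configuration of at most $k$ points misses one of the $k+1$ intervals $J_i$.
\end{proof}

\begin{cor}\label{cor:emb}
For $n\geq4$, the map $\ev\colon\Emb_\del(I^{+m},I^n)\to T(\hF,\vp_m)$ is a weak equivalence.
\end{cor}

\begin{proof}
By Theorem \ref{thm:gk} and Lemmas \ref{lem:local} and \ref{lem:descent}, evaluation into $T_k(\op V)$ is $k(n-3)$-connected for every $k\geq1$. By Lemma \ref{lem:extend} and (F1), the $T_k(\op V)$ form a tower of fibrations with limit $T(\hF,\vp_m)$. The claim follows, since $k(n-3)\to\infty$.
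\end{proof}

\subsection{Links modulo immersions}
It remains to remove the tangent vectors.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $\hK$ be the fiber of $\hat\tau$ over the points $(u,\dots,u)$. It is a reduced, Reedy fibrant bimodule. Both $\tau$ and $\hat\tau$ are aritywise fibrations, so the induced map of fibers $\gamma_m\K_n\to\hK$ is a weak equivalence.

A map $h\colon\op V\to\op D$ that commutes with the $\theta^*$ has the form $h(t,d)=(h_1(t_1),\dots,h_1(t_k))$, for an arbitrary path $h_1\colon[-\infty,\infty]\to(S^{n-1})^m$. It is $(\vp_m,\vp_m)$-linear exactly when $h_1(\pm\infty)=(u,\dots,u)$. Thus $T(\op D,\vp_m)=(\Omega S^{n-1})^m$, and we have a commutative square
$$\xymatrix{\Emb_\del(I^{+m},I^n)\ar[r]^-{\ev}\ar[d]&T(\hF,\vp_m)\ar[d]^{\hat\tau_*}\\ \Imm_\del(I^{+m},I^n)\ar[r]&(\Omega S^{n-1})^m,}$$
whose bottom arrow sends an immersion to its unit tangent vectors.

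By Smale's theorem \cite{smale}, differentiation is a weak equivalence from the space of immersed arcs with fixed ends to the corresponding space of paths in the unit tangent bundle. Since the cube is contractible, the bottom arrow is a weak equivalence. So is the top arrow, by Corollary \ref{cor:emb}. The right arrow is a fibration by Corollary \ref{cor:cofibrant}. Its fiber over the constant loop, which is the image of $e$, is $T(\hK,\vp_m)$. Comparing vertical homotopy fibers completes the proof.
\end{proof}

\section{A fiber sequence}\label{sec:fiber}

We show in this section that an $(f,g)$-linear map $\op V\to\op X$ behaves like a path from $f$ to $g$: when $g$ is allowed to vary, such maps form a weakly contractible space. Theorem \ref{thm:main} follows at once.

\begin{thm}\label{thm:path}
Let $\op X$ be a reduced, Reedy fibrant bimodule, let $B=\map_{\bimod}(\op W,\op X)$, and fix $f\in B$. Let $E$ be the space of pairs $(g,h)$, where $g\in B$ and $h\colon\op V\to\op X$ is $(f,g)$-linear. Then the projection $E\to B$ is a fibration, and $E$ is weakly contractible. Consequently,
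$$T(\op X,f)\simeq\Omega\maph_{\bimod}(\op A,\op X)_f.$$
\end{thm}

\begin{proof}
Let $E_k$ and $B_k$ be the corresponding spaces of $k$-truncated maps. Both $E_0$ and $B_0$ are points. By Lemma \ref{lem:extend} and (F1), each $E_k\to E_{k-1}\times_{B_{k-1}}B_k$ is a fibration, so $E\to B$ is a fibration by (F2). Its fiber over $f$ is $T(\op X,f)$, and $B$ is the derived mapping space by Corollary \ref{cor:cofibrant}. It now suffices to prove that $E_k\to E_{k-1}$ is an acyclic fibration for every $k\geq1$.

Since $\op X$ is reduced, $h(o)=1$, and so
$$g(w)=h(ow).$$
In arity $k$, then, $g$ is just the restriction of $h$ to the face $\Gamma_0=o\op W(k)$ of $\op V(k)$, on which all points are at $+\infty$. Put
$$\Lambda=\del\op V(k)\smallsetminus\big\{ow\mid w\in\op W(k)\smallsetminus\del\op W(k)\big\}.$$
By \eqref{eqn:normal}, the values prescribed for $h$ on $\Lambda$ involve only $f$ and the values of $g$ and $h$ in arities less than $k$. A point of $E_{k-1}$ therefore determines a square \eqref{eqn:square} with $(Q,P)=(\op V(k),\Lambda)$. Any filler of this square restricts on $\Gamma_0$ to a filler of the square for $g$, and with this extension of $g$ it is a filler of the square for $h$. Conversely, every extension of $(g,h)$ arises in this way. Hence $E_k\to E_{k-1}$ is a pullback of the map in (F1) for the pair $(\op V(k),\Lambda)$ and the fibration $\op X(k)\to M_k\op X$.

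We finish by collapsing $\op V(k)$ onto $\Lambda$. For $0\leq p\leq k$, let $C_p\subset\op V(k)$ be the set where the first $p$ points are $\leq0$ and the others are $\geq0$. The $k$ consecutive gaps of the sequence
$$t_1,\dots,t_p,\,0,\,t_{p+1},\dots,t_k$$
identify $C_p$ with $[0,\infty]^k$, since all positions and distances are, up to sign, sums of these gaps. The cubes $C_0,\dots,C_k$ make $\op V(k)$ a cubical complex with $\Lambda$ as a subcomplex. For $p\geq1$, the cubes $C_{p-1}$ and $C_p$ meet in the facet $\Gamma_p=\{t_p=0\}$.

Every facet of $C_p$ other than $\Gamma_p$ and, if $p<k$, $\Gamma_{p+1}$ lies in $\Lambda$. Moreover, the interiors of $C_p$ and of $\Gamma_p$ are disjoint from $\Lambda\cup C_{p+1}\cup\dots\cup C_k$. We can therefore collapse $C_0$ through $\Gamma_0$, then $C_1$ through $\Gamma_1$, and so on up to $C_k$. What remains is $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
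Theorems \ref{thm:model} and \ref{thm:path}, together with the weak equivalence $\gamma_m\K_n\to\hK$, give
\[
\Links_{m,n}\simeq T(\hK,\vp_m)\simeq\Omega\maph_{\bimod}(\op A,\hK)_{\vp_m}\simeq\Omega\maph_{\bimod}(\op A,\gamma_m\K_n)_{\vp_m}.\qedhere
\]
\end{proof}

\section{The basepoint}\label{sec:basepoint}

We close by showing that the choice of basepoint in Theorem \ref{thm:main} is immaterial, and that for $m\geq2$ it cannot be a strict map out of $\op A$. Throughout, $n\geq4$.

\begin{prop}\label{prop:connected}
The space $\maph_{\bimod}(\op A,\gamma_m\K_n)$ is path connected.
\end{prop}

\begin{proof}
For $k\geq2$, the cube sending $R\subseteq\ul k$ to the space of embeddings of $R\times\ul m$ in $\R^n$ is $\big(3-n+k(n-2)\big)$-cartesian, and in particular $k$-cartesian. This is the zero-dimensional case of \cite[Theorem B]{goodwillie-klein}. For $k=1$ the cube is $1$-cartesian, as $\Conf(m,\R^n)$ is connected. By \eqref{eqn:conf} and Reedy fibrancy, $\hK(k)\to M_k\hK$ is thus a $k$-connected fibration for all $k\geq1$.

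By Lemma \ref{lem:extend}, extending a homotopy between two bimodule maps $\op W\to\hK$ from arity $k-1$ to arity $k$ means lifting the $k$-cell $\op W(k)\times I$, relative to its boundary, against this fibration. This is always possible.
\end{proof}

\begin{prop}\label{prop:nostrict}
Let $m\geq2$, and give $\gamma_m\K_n$ any bimodule structure in which injections act by forgetting blocks. Then there is no bimodule map $\op A\to\gamma_m\K_n$.
\end{prop}

\begin{proof}
In any element of $\K_n$, the three directions around a triangle satisfy a nontrivial linear relation with nonnegative coefficients, since this is a closed condition that holds for configurations. A bimodule map would provide $c\in\gamma_m\K_n(1)$ with $cc=\sigma^*c$, where $\sigma\colon\ul2\to\ul1$. Let $z^{rs}$ be the direction from $(1,r)$ to $(2,s)$ in this element. We compute it in two ways.

For any unit vector $v$, there is an $x\in\gamma_m\K_n(2)$ with both blocks equal to $c$ and with all directions from the first block to the second equal to $v$. Forgetting blocks shows that the triangle $(1,r),(2,r'),(3,s)$ in $xc$ has directions $v$, $z^{r's}$, $-z^{rs}$. Taking $v$ outside the span of the last two gives $z^{rs}=z^{r's}$. The same argument for $cx$ gives $z^{rs}=z^{rs'}$. In particular, $z^{12}=z^{21}$.

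Now let $y\in\gamma_m\K_n(1)$ come from a configuration $(y_1,\dots,y_m)$, and let $r\neq s$. Choose a configuration $x$ of two blocks, whose first block is $y$ and whose point $(2,1)$ is a point $p$ off the line through $y_r$ and $y_s$. The triangle $(1,r),(2,s),(3,1)$ in $(\sigma\sqcup\mathrm{id})^*x$ shows that $(\sigma^*y)^{rs}_{12}$ is a nonnegative combination of $y_s-p$ and $p-y_r$. Letting $p$ tend to the midpoint of $y_r$ and $y_s$ gives $(\sigma^*y)^{rs}_{12}=y^{rs}_{11}$. By density, this also holds for $y=c$. Hence $z^{12}=c^{12}_{11}=-c^{21}_{11}=-z^{21}$, a contradiction.
\end{proof}

\end{document}
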